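\documentclass[onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}
\title{Gravitational lensing to all orders by a charged black hole\\ immersed in dark matter of arbitrary thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study light bending by a charged spherically symmetric black hole in perfect fluid dark matter, with no hierarchy among the mass, the charge and the dark matter parameter. We obtain the deflection angle to all orders, for a source and a receiver at finite or infinite distances. We prove that the series converges, with an explicit error bound, for every scattered ray. This holds for either sign of the dark matter parameter and for every black hole of the family with non-negative mass parameter, including the extremal ones. We then prove that there is exactly one Einstein ring for each winding number. For distant sources and receivers, the radius of the primary ring is given by a Lambert function, which resums the dark matter logarithm, and a convergent series of corrections. The known thin dark matter and second-order formulas are recovered from the first terms.
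\end{abstract}

\maketitle

\section{Introduction}

Black holes in galaxies are surrounded by dark matter, and gravitational lensing is a natural probe of that environment. A much used model is the black hole in perfect fluid dark matter (PFDM) \cite{Kiselev,LiYang,Das}. Besides the mass $M$ and the squared charge $q$, its metric function contains a term $(\lambda/r)\ln(r/|\lambda|)$. This logarithm is the main obstacle to analytical lensing calculations.

Weak deflection angles are usually found by expanding the geodesic equation \cite{KP} or by applying the Gauss-Bonnet theorem \cite{GW,Ishihara}. When the metric is a power series in $1/r$, one can go to arbitrary order. Huang and Jia \cite{HuangJia} did so at finite distance by a change of variable that we also use. All-order post-Minkowskian formulas were given in \cite{KalinPorto,BCD}. For the Schwarzschild metric, Pantig and \"Ovg\"un \cite{PO} derived all coefficients by Lagrange inversion and related the convergence to the photon sphere. They stress that in other geometries complex singularities may limit the convergence earlier.

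For PFDM, to our knowledge, only the first two orders are available. The leading order was studied in \cite{Haroon,Atamurotov,OP}. Gao, Yan, Yin and Hu \cite{Gao} obtained the finite-distance angle and the Einstein ring at next-to-leading order for \emph{thin} dark matter, that is, for $\lambda/b\sim q/b^2\sim M^2/b^2\ll1$, where $b$ is the impact parameter. They left the thick case open. Terms of higher order in $\lambda$ were considered by Qiao and Zhou \cite{Qiao} (see the comments in \cite{Gao} on an early version). Recently Huang, Sun and Chen \cite{HSC} gave the complete $b^{-2}$ term for infinitely distant endpoints, for massive charged particles as well as for light.

These truncations apply only at large $b$, and it is not obvious that adding orders extends their range. The expansion is not a power series in $1/b$, and its terms have no fixed sign. For $\lambda>0$ even the leading term changes sign, so the positivity that settles convergence in the Schwarzschild case is lost. The deflection angle is then not monotonic either, so the number of Einstein rings is also in question.

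In this paper we remove both the thin dark matter assumption and the truncation. Our results are the following.
\begin{enumerate}
\item Every order of the finite-distance deflection angle is given by the single formula \eqref{alphan}.
\item The series converges to the exact angle for all $b$ above the critical value $b_c$, with the error bound \eqref{error}. The range is the largest possible, since rays with $b\le b_c$ are not scattered.
\item For any aligned source and receiver outside the photon sphere, there is exactly one Einstein ring of each winding number.
\item For distant endpoints, the primary ring is given by \eqref{b1} and the convergent series \eqref{ringseries}, uniformly in $\lambda/M$.
\end{enumerate}
The main new ingredient is an estimate of the metric function on a line in the complex $r^2$ plane through the photon sphere.

Sec.~\ref{sec2} recalls the finite-distance deflection angle. Sec.~\ref{sec3} derives the series and proves its convergence. Sec.~\ref{sec4} treats the Einstein rings, and Sec.~\ref{sec5} concludes. The complex estimate is proved in Appendix~\ref{appA}, and Appendix~\ref{appB} checks our formulas against earlier ones. We set $G=c=1$.

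\section{Review: the deflection angle at finite distance}\label{sec2}

Consider the metric
\begin{equation}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2 ,
\end{equation}
and put $u=1/r$ and $w=u\sqrt f$. An equatorial light ray obeys
\begin{equation}
\left(\frac{du}{d\phi}\right)^2=\frac1{b^2}-w^2,\qquad \sin\Psi=bw, \label{orbit}
\end{equation}
where $\Psi$ is the angle between the ray and the outward radial direction, as measured by a static observer. If the ray sweeps the azimuth $\phi_{RS}$ between the source $S$ and the receiver $R$, its deflection angle is \cite{Ishihara}
\begin{equation}
\hat\alpha=\Psi_R-\Psi_S+\phi_{RS}.
\end{equation}

Suppose that $w$ has a single critical point outside the horizon, a maximum at the photon sphere $r_c$, and write $w(r_c)=1/b_c$. The scattered rays are those in $r>r_c$ with $b>b_c$. Along such a ray $\Psi$ decreases from $\pi$ to $0$. In $r>r_c$ we may regard $u$ as a function of $w$ and define
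\begin{equation}
U(w)=\frac{du}{dw}=\frac{1}{\sqrt f\,\left[1-rf'/(2f)\right]},\qquad 0<w<1/b_c . \label{U}
\end{equation}
By \eqref{orbit} we have $|d\phi|=U|d\Psi|$, and therefore
\begin{equation}
\hat\alpha=\int_{\Psi_R}^{\Psi_S}\left[U\!\left(\frac{\sin\Psi}{b}\right)-1\right]d\Psi . \label{exact}
\end{equation}
This exact form is the one underlying \cite{HuangJia,PO}. We write $\hat\alpha^\infty$ for the case $\Psi_R=0$, $\Psi_S=\pi$ of infinitely distant endpoints.

\section{Light deflection angle around a charged black hole in PFDM of arbitrary thickness}\label{sec3}

\subsection{The metric and its photon sphere}

The charged PFDM metric has \cite{Das}
\begin{equation}
f=1-h,\qquad h(r)=\frac{2m(r)}{r}-\frac{q}{r^2},\qquad m(r)=M-\frac\lambda2\ln\frac{r}{|\lambda|}, \label{metric}
\end{equation}
with $m=M$ if $\lambda=0$. Ref.~\cite{Gao} takes $\lambda>0$, whereas the density $m'/(4\pi r^2)$ is positive for $\lambda<0$ \cite{HSC}. We allow both signs. Our only assumptions on the lens are
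\begin{equation}
M\ge0,\qquad q\ge0,\qquad f\ \text{has a positive zero}. \label{hyp}
\end{equation}
The largest zero is the horizon radius $r_h$.

Since $w$ vanishes at $r_h$ and at infinity, it has a critical point $r_c>r_h$. Take any such point and set
\begin{equation}
z=\ln\frac r{r_c},\qquad a=h(r_c)<1,\qquad k=2-3a,\qquad \tilde q=\frac q{r_c^2},\qquad \tilde\lambda=\frac\lambda{r_c}.
\end{equation}
Then $h=e^{-z}(a+\tilde q-\tilde\lambda z-\tilde qe^{-z})$. The condition $\partial_z(e^{-2z}f)=0$ at $z=0$ reads $\tilde\lambda=k+\tilde q$, so
\begin{equation}
h=e^{-z}\left[a-kz-\tilde qJ(z)\right],\qquad J(z)=e^{-z}-1+z . \label{normal}
\end{equation}
We now turn \eqref{hyp} into linear constraints on $(a,\tilde q)$.

At the horizon, $z=-s<0$, the equation $h=1$ becomes
\begin{equation}
(1-a)(3s-1)=\tilde q\,(e^s-1-s)+(e^{-s}-1+s).
\end{equation}
The right side is positive, so $3s>1$. Moreover,
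\begin{equation}
e^s-1-s\ge\frac{3s-1}4,\qquad e^{-s}-1+s\ge\frac{3s-1}6 ,
\end{equation}
because the two differences have the positive minima $1-\frac74\ln\frac74$ and $\frac12\ln2-\frac13$. Hence $1-a\ge\tilde q/4+1/6$.

Next we show $\tilde\lambda\le6a$. If $\tilde\lambda\le0$, this follows from $3a=2+\tilde q-\tilde\lambda>0$. If $\tilde\lambda>0$, the tangent inequality $x\ln x\ge(1+\ln2)x-2$ gives
\begin{equation}
0\le\frac{2M}{r_c}=4a-2+\tilde\lambda-\tilde\lambda\ln\tilde\lambda\le4a-\tilde\lambda\ln2 ,
\end{equation}
and $\ln2>2/3$. Thus $(a,\tilde q)$ lies in the triangle
\begin{equation}
\mathcal T:\quad 0\le\tilde q\le\min\left(\tfrac{10}3-4a,\ 9a-2\right),\qquad\text{with vertices}\quad
\left(\tfrac29,0\right),\ \left(\tfrac56,0\right),\ \left(\tfrac{16}{39},\tfrac{22}{13}\right). \label{triangle}
\end{equation}
Evaluation at the vertices shows that
\begin{equation}
\tfrac29\le a\le\tfrac56,\qquad \nu\equiv8-9a-\tilde q\ge\tfrac12,\qquad 6-7a-\tilde q>0 . \label{linear}
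\end{equation}
From \eqref{normal}, $\partial_z^2(e^{-2z}f)=-\nu<0$ at $z=0$. Every critical point of $w$ outside the horizon is therefore a nondegenerate maximum. Hence there is only one, and Sec.~\ref{sec2} applies with $b_c=r_c/\sqrt{1-a}$.

Continue $h$ to ${\rm Re}\,r^2>0$ with principal branches. In Appendix~\ref{appA} we deduce from \eqref{triangle} that
\begin{equation}
|h|^2\le\max\left\{a^2+(1-a)^2\sin^2\chi,\ \tfrac{13}{14}\sin^2\chi\right\}
\quad\text{for}\quad r^2=r_c^2(1+i\tan\chi),\quad |\chi|<\frac\pi2 . \label{key}
\end{equation}

\subsection{Convergence for every scattered ray}

Fix $b>b_c$ and $0<w\le1/b$. Let $r$ now be an independent complex variable, and put
\begin{equation}
g=w^2r^2,\qquad H(g)=h(\sqrt g/w),\qquad g_0=w^2r_c^2,\qquad \eta=1-\frac{b_c^2}{b^2}.
\end{equation}
The line in \eqref{key} becomes the line $\mathcal C$ given by $g=g_0(1+i\tan\chi)$. We first compare $|H|$ with $|1-g|$ on $\mathcal C$.

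Since $\arg g=\chi$, we have $|1-g|\ge|\sin\chi|$. Let $d=1-a-g_0$, so that $d\ge(1-a)\eta$. The Cauchy-Schwarz inequality gives $(d+g_0)^2\sin^2\chi\le d^2+g_0^2\tan^2\chi$, whence
\begin{equation}
|1-g|^2=(a+d)^2+g_0^2\tan^2\chi\ge a^2+(1-a)^2\sin^2\chi+2a(1-a)\eta .
\end{equation}
By \eqref{linear}, $2a(1-a)\ge\frac5{13}[a^2+(1-a)^2]$. Whichever entry of \eqref{key} is larger, we obtain
\begin{equation}
|H(g)|\le\gamma_1|1-g|\quad\text{on }\mathcal C,\qquad
\gamma_1=\left[1+\frac1{13}\left(1-\frac{b_c^2}{b^2}\right)\right]^{-1/2}<1 . \label{gamma1}
\end{equation}

Also $H\to0$ at infinity, and $g_0<1$. Rouch\'e's theorem on large half-discs shows that $g-1+H(g)$ has exactly one zero in ${\rm Re}\,g>g_0$. Since $g-1+H=w^2r^2-f(r)$, this zero is the real radius $r>r_c$ at which $\sqrt f/r=w$. There $g=f$, and the $g$-derivative of $g-1+H$ is $1-rf'/(2f)$. By \eqref{U} and the residue theorem,
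\begin{equation}
U(w)=\frac1{2\pi i}\int_{\mathcal C}\frac{g^{-1/2}\,dg}{g-1+H(g)} .
\end{equation}
Here $\mathcal C$ is oriented downwards, and the closing arc drops out because the integrand is $\mathcal O(|g|^{-3/2})$.

By \eqref{gamma1} we may expand the integrand geometrically. This gives $U=1+\sum_{n\ge1}U_n$, where
\begin{equation}
U_n=\frac1{2\pi i}\int_{\mathcal C}\frac{g^{-1/2}(-H)^n}{(g-1)^{n+1}}\,dg=[\xi^n]\,\frac{H(1-\xi)^n}{\sqrt{1-\xi}} \label{Un}
\end{equation}
and $[\xi^n]$ extracts a Taylor coefficient. On $\mathcal C$, with $t=|{\rm Im}\,g|$, we have $|g|\ge t$ and $|1-g|\ge\max(1-g_0,t)$. Since $1-g_0>a\ge2/9$,
\begin{equation}
|U_n|\le\frac{\gamma_1^n}{\pi}\int_0^\infty\frac{dt}{\sqrt t\,\max(1-g_0,t)}=\frac{4\gamma_1^n}{\pi\sqrt{1-g_0}}\le\frac9\pi\,\gamma_1^n . \label{Unbound}
\end{equation}
The bound is uniform in $w\in(0,1/b]$. We may therefore integrate \eqref{exact} term by term, and $\hat\alpha=\sum_{n\ge1}\hat\alpha_n$ with $\hat\alpha_n=\int_{\Psi_R}^{\Psi_S}U_n\,d\Psi$.

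\subsection{Calculation of the deflection angle to all orders}

In this subsection $m$ stands for $m(b)$. In \eqref{Un} put $x=b/r=\sin\Psi/\sqrt{1-\xi}$, so that
\begin{equation}
H=\frac xb\,(2m+\lambda\ln x)-\frac{qx^2}{b^2}. \label{Hx}
\end{equation}
The logarithms are generated by differentiating a power with respect to its exponent:
\begin{equation}
H^n=\sum_{j=0}^n\binom nj\frac{(-q)^j}{b^{n+j}}\,(2m+\lambda\partial_p)^{n-j}x^p\Big|_{p=n+j}.
\end{equation}
Now $[\xi^n](1-\xi)^{-(p+1)/2}=\left(\frac{p+1}2\right)_n/n!$, where $(c)_n=\Gamma(c+n)/\Gamma(c)$. Integrating over $\Psi$, we obtain
\begin{equation}
\boxed{\ \hat\alpha_n=\sum_{j=0}^n\frac{(-q)^j}{j!\,(n-j)!\,b^{n+j}}\left(2M-\lambda\ln\frac b{|\lambda|}+\lambda\partial_p\right)^{n-j}
\left[\left(\frac{p+1}2\right)_{\!n}I(p)\right]_{p=n+j}\ } \label{alphan}
\end{equation}
with
\begin{equation}
I(p)=\int_{\Psi_R}^{\Psi_S}\sin^p\Psi\,d\Psi,\qquad \sin\Psi_{S,R}=\frac{b\sqrt{f(r_{S,R})}}{r_{S,R}} .
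\end{equation}
The distances enter only through the exact angles $\Psi_{S,R}$ in the incomplete beta integral $I(p)$. The index $n$ counts powers of $h$, so it is the post-Minkowskian order. For $q=0$ it also counts powers of $1/b$.

A second bound is better at large $b$. On $|\xi|=2/3$ we have $|1-\xi|^{-1/2}\le\sqrt3$, $|x|\le\sqrt3$, and
\begin{equation}
|x\ln x|\le\sqrt3\,\sin\Psi\,\ln\frac{\sqrt3}{\sin\Psi}\le\frac3e .
\end{equation}
Cauchy's estimate applied to \eqref{Un} and \eqref{Hx} gives
\begin{equation}
|\hat\alpha_n|\le\pi\sqrt3\,\gamma_2^n,\qquad
\gamma_2=\frac{3\sqrt3\,|m(b)|}{|b|}+\frac{9|\lambda|}{2e|b|}+\frac{9q}{2|b|^2}. \label{gamma2}
\end{equation}
The estimate can be applied to each term in the multinomial expansion of $H^n$. It therefore bounds the sum of the moduli of all monomials in $m/b$, $\lambda/b$ and $q/b^2$ that occur in $\hat\alpha_n$. So it also holds for complex $b$ at fixed $\Psi_{S,R}$, and for $\gamma_2<1$ the monomials may be regrouped freely.

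Combining \eqref{Unbound} and \eqref{gamma2}, we have proved our main result. \emph{Under the assumptions \eqref{hyp}, for every $b>b_c$, every pair of endpoints on the scattered ray and every $N\ge0$,}
\begin{equation}
\boxed{\ \left|\hat\alpha-\sum_{n=1}^N\hat\alpha_n\right|\le\frac{9\,\gamma^{N+1}}{1-\gamma},\qquad \gamma=\min(\gamma_1,\gamma_2)<1 .\ } \label{error}
\end{equation}
For the Schwarzschild metric, $\gamma_2$ equals $b_c/b$.

For infinitely distant endpoints, the square bracket in \eqref{alphan} is
\begin{equation}
\left(\frac{p+1}2\right)_{\!n}I(p)=\sqrt\pi\ \frac{\Gamma\left(n+\frac{p+1}2\right)}{\Gamma\left(1+\frac p2\right)} ,
\end{equation}
so all coefficients follow from polygamma functions at integers and half-integers. Define
\begin{equation}
\mu_1=2m+\left(\ln2-\tfrac12\right)\lambda,\qquad
\mu_2=2m+\left(\tfrac{31}{30}-\ln2\right)\lambda,\qquad
\mu_3=2m+\left(\ln2-\tfrac7{24}\right)\lambda .
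\end{equation}
Regrouping by powers of $1/b$ gives $\hat\alpha^\infty=A_1/b+A_2/b^2+A_3/b^3+\cdots$, with
\begin{align}
A_1&=2\mu_1=4M-\lambda\left(1+2\ln\frac b{2|\lambda|}\right), \label{A1}\\
A_2&=\frac{15\pi}{16}\left[\mu_2^2+\left(\frac{\pi^2}{12}-\frac{811}{900}\right)\lambda^2\right]-\frac{3\pi q}4, \label{A2}\\
A_3&=\frac{16}3\left[\mu_3^3+\left(\frac{145}{64}-\frac{\pi^2}4\right)\lambda^2\mu_3+\left(\frac{3\zeta(3)}2-\frac{12301}{6912}\right)\lambda^3\right]-q\,(8\mu_3-\lambda). \label{A3}
\end{align}
The coefficients $A_1$ and $A_2$ are the known ones (Appendix~\ref{appB}).

\section{The number and the size of the Einstein rings}\label{sec4}

Let the source and the receiver be on opposite sides of the lens and aligned with it, at finite radii $r_S,r_R>r_c$. We use the exact lens equation \cite{Perlick}. A ring of winding number $l=0,1,\dots$ is formed by the rays with $\phi_{RS}=(2l+1)\pi$, and a static receiver sees it at an angle $\vartheta$ with $\sin\vartheta=b\,w(r_R)$.

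\subsection{The number of rings}

Although $U$ need not be monotonic, it increases wherever $U\ge1$. To see this, let a dot denote $u\,d/du$, and let $m=m(r)$. Differentiating $w=u\sqrt f$ gives
\begin{equation}
\frac1U=\frac{2f-\dot h}{2\sqrt f},\qquad
2w\frac{d^2w}{du^2}=-uB-\frac{\dot h^2}{2f},\qquad
B\equiv\frac{\dot h+\ddot h}u=4m+3\lambda-6qu .
\end{equation}
It is enough to show $B>0$ at a point where $U\ge1$. There $2f-\dot h\le2\sqrt f\le1+f$, so $(h+\dot h)/u=4m+\lambda-3qu\ge0$. If $2\lambda>3qu$, this already gives $B>0$. Otherwise $\dot B=2\lambda-6qu\le0$ all the way from that point to the photon sphere, and \eqref{linear} gives
\begin{equation}
B\ge B|_{r_c}=r_c(6-7a-\tilde q)>0 .
\end{equation}
Since $U\to\infty$ as $w\to1/b_c$, there is thus a $w_1\in[0,1/b_c)$ such that $U<1$ for $w<w_1$, while $U>1$ and $U$ is strictly increasing for $w>w_1$.

Write $\omega=1/b$ and $w_i=w(r_i)$. Reversing the ray if necessary, assume $w_S\ge w_R$. Rays that join the two radii without a turning point have $\omega\ge w_S$ and sweep the angle
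\begin{equation}
\phi_-(\omega)=\int_{w_R}^{w_S}\frac{U\,dw}{\sqrt{\omega^2-w^2}} .
\end{equation}
This decreases strictly from $\phi_*\equiv\phi_-(w_S)$ to $0$, unless $r_S=r_R$, when it vanishes. Rays with a turning point have $w_S\le\omega<1/b_c$ and sweep
\begin{equation}
\phi_+(\omega)=\pi+\sum_{i=S,R}\int_0^\omega\frac{Y_i(w)\,dw}{\sqrt{\omega^2-w^2}},\qquad Y_i=U\,\mathbf 1_{\{w>w_i\}}-1 .
\end{equation}
The function $\phi_+$ is continuous and $\phi_+(w_S)=\phi_*$. It diverges as $\omega\to1/b_c$, because $U$ grows like $(1/b_c-w)^{-1/2}$.

If $\omega\le w_1$, both integrals are negative and $\phi_+<\pi$. If $\omega\ge w_1$, put $\bar w_i=\max(w_1,w_i)$ and write the $i$th integral as
\begin{equation}
\int_0^{\bar w_i}\frac{Y_i\,dw}{\sqrt{\omega^2-w^2}}+\int_{\arcsin(\bar w_i/\omega)}^{\pi/2}Y_i(\omega\sin\Psi)\,d\Psi .
\end{equation}
In the first term $Y_i\le0$, so that term does not decrease with $\omega$. In the second, $Y_i$ is positive and increasing, so that term strictly increases. Hence $\phi_+$ is strictly increasing for $\omega\ge\max(w_1,w_S)$.

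Now fix an angle $\Phi\ge\pi$. If $\phi_*<\Phi$, then $\phi_+$ takes the value $\Phi$ exactly once and $\phi_-$ never does. If $\phi_*\ge\Phi$, then $w_S>w_1$, so $\phi_+>\Phi$ for $\omega>w_S$, and $\phi_-$ takes the value $\Phi$ exactly once. We conclude that \emph{under the assumptions \eqref{hyp} there is exactly one Einstein ring of each winding number, for all $r_S,r_R>r_c$.}

The same monotonicity argument with $w_S=w_R=0$ applies to $\hat\alpha^\infty$. For $\lambda>0$ this angle is negative at large $b$, by \eqref{error} and \eqref{A1}. It therefore has exactly one zero $b_0$, and is positive only for $b_c<b<b_0$. Since $\phi_{RS}<\pi+\hat\alpha^\infty$ on a scattered ray, every ring has $b<b_0$, however distant the source and receiver are.

\subsection{The size of the primary ring}

Let $D=r_Sr_R/(r_S+r_R)$. For a ray with a turning point, the condition $\phi_{RS}=\pi$ reads
\begin{equation}
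\hat\alpha^\infty(b)=\sum_{i=S,R}\int_0^{1/r_i}\frac{b\,du}{\sqrt{1-b^2u^2f}} . \label{ringeq}
\end{equation}
Its leading part is $A_1(b)=b^2/D$. In terms of $X=b^2/(\lambda D)$ this is $Xe^X=(4\lambda/D)e^{4M/\lambda-1}$, which is solved by
\begin{equation}
\boxed{\ b_1^2=\lambda D\;W\!\left(\frac{4\lambda}D\,e^{4M/\lambda-1}\right).\ } \label{b1}
\end{equation}
Here $W$ is the Lambert function \cite{Corless}. We take the branch $W_0$ for $\lambda>0$. For $\lambda<0$ we take $W_{-1}$ and assume $D\ge4|\lambda|$, which makes it real. For $\lambda=0$ we set $b_1^2=4MD$.

Define
\begin{equation}
\Lambda=\frac{b_1^2}D,\qquad \Sigma=\Lambda+|\lambda|,\qquad
\varepsilon_1=\frac\Sigma{b_1},\qquad \varepsilon_2=\frac q{\Sigma b_1},\qquad \varepsilon=\varepsilon_1+\varepsilon_2 ,
\end{equation}
and assume $\varepsilon\le10^{-3}$. This is a weak-field condition on the ring; no expansion in $\lambda/M$ is made. Set $b=b_1e^y$. After multiplication by $b$, Eq.~\eqref{ringeq} becomes $F(y)=E(y)$, where
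\begin{align}
F(y)&=\frac{b^2}D-A_1(b)=\Lambda(e^{2y}-1)+2\lambda y,\\
E(y)&=-\frac{3\pi q}{4b}+b\sum_{n\ge2}\hat\alpha^\infty_n-b^2\sum_{i=S,R}\int_0^{1/r_i}\left[(1-b^2u^2f)^{-1/2}-1\right]du . \label{E}
\end{align}
We estimate both sides on the complex disc $|y|\le1/4$, where $|b/b_1|^{\pm1}<1.285$.

First, $|2m(b)|=|\Lambda/2-\lambda(y+\ln2-\frac12)|\le\Sigma/2$. For real $r\ge b_1/4$, Eq.~\eqref{Hx} with $b=b_1$ then gives
\begin{equation}
|h|\le(2+4\ln4)\varepsilon_1+16\varepsilon_1\varepsilon_2\le8\varepsilon .
\end{equation}
As $h(r_c)\ge2/9$, we get $r_c<b_1/4$ and $b_c\le\sqrt6\,r_c<e^{-1/4}b_1$. Also $r_i\ge D\ge b_1/\varepsilon_1$. So every real $y$ in the disc describes a scattered ray that reaches both radii.

Next, \eqref{gamma2} gives $|b|\gamma_2\le3\Sigma$ and $\gamma_2\le3.86\,\varepsilon_1$. In the integrals of \eqref{E} we have $|b^2u^2f|\le2\varepsilon_1^2$. Hence $E$ is analytic on the disc, and its three terms are bounded by
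\begin{equation}
3.1\,\Sigma\varepsilon_2,\qquad \frac{\pi\sqrt3\,|b|\gamma_2^2}{1-\gamma_2}\le63.3\,\Sigma\varepsilon_1,\qquad 4\Sigma\varepsilon_1^2 .
\end{equation}
Thus $|E|\le64\Sigma\varepsilon$.

Finally, $|(e^{2y}-1)/(2y)-1|<0.3$, so ${\rm Re}(F/y)\ge1.4\Lambda+2\lambda\ge\Sigma$. The last step is clear for $\lambda\ge0$. For $\lambda<0$ it follows from $\Lambda=A_1(b_1)\ge(1+2\ln500)|\lambda|$.

The ring equation is therefore
\begin{equation}
y=\mathcal G(y),\qquad \mathcal G(y)\equiv\frac{yE(y)}{F(y)},\qquad |\mathcal G|\le64\varepsilon<\frac14 .
\end{equation}
We use Lagrange's theorem \cite{WW}: if $\mathcal G$ is analytic on $|y|\le y_0$ and $|\mathcal G|<y_0$ on the boundary, then $y=\mathcal G(y)$ has exactly one root in the disc, equal to $\sum_{n\ge1}n^{-1}[y^{n-1}]\mathcal G^n$. Here the root is real, so it describes the unique primary ring. Cauchy's estimate bounds the terms. \emph{Under the assumptions \eqref{hyp} and $\varepsilon\le10^{-3}$, the angular radius of the primary ring is exactly}
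\begin{equation}
\boxed{\ \sin\vartheta_E=\frac{\sqrt{f(r_R)}}{r_R}\,b_1e^{y_E},\qquad
y_E=\sum_{n\ge1}\frac1{n!}\frac{d^{n-1}\mathcal G^n}{dy^{n-1}}\bigg|_{y=0},\ } \label{ringseries}
\end{equation}
\emph{and the $n$th term has modulus at most $(256\varepsilon)^n/(4n)$.}

For the first corrections, note that $E=A_2/b+A_3/b^2-\frac16b^4(r_S^{-3}+r_R^{-3})+\mathcal O(\Sigma\varepsilon^3)$ on the disc. Solving $F=E$ gives $y_E=y_1+y_2+\mathcal O(\varepsilon^3)$, where
\begin{align}
y_1&=\frac{A_2}{2(\Lambda+\lambda)b_1}, \label{y1}\\
y_2&=\frac1{2(\Lambda+\lambda)}\left[\frac{A_3}{b_1^2}-\frac{b_1^4}6\left(\frac1{r_S^3}+\frac1{r_R^3}\right)
-\left(A_2+\frac{15\pi}8\lambda\mu_2\right)\frac{y_1}{b_1}-2\Lambda y_1^2\right].
\end{align}
Here $A_2$, $A_3$ and $\mu_2$ are evaluated at $b_1$. The constant in $\mathcal O(\varepsilon^3)$ is independent of all the parameters.

\section{Conclusion and discussion}\label{sec5}

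We have solved the thick dark matter problem left open in \cite{Gao}. The finite-distance deflection angle is given to all orders by \eqref{alphan}. Although the series is built around flat spacetime, it converges for every ray that is scattered. The Einstein ring of each winding number is unique, and in the weak field the primary ring is given by \eqref{b1} and \eqref{ringseries}.

For $\lambda>0$ the resummation changes the picture qualitatively. The thin formula has $\vartheta_E\approx\sqrt{4MD}/r_R$, which corresponds to an impact parameter that grows without bound with $D$. The exact impact parameter stays below $b_0$. Eq.~\eqref{b1} describes this saturation, since $b_1\to2\lambda e^{2M/\lambda-1/2}$ as $D\to\infty$.

Some limitations remain. The constants in our bounds are not optimized: $\gamma_1$ is close to $1$ and serves mainly to establish convergence, while $\gamma_2$ is the practical bound in the weak field. For $q\ne0$, convergence down to $b_c$ is proved for the post-Minkowskian ordering, and we have justified the regrouping in powers of $1/b$ only for $\gamma_2<1$. We have also taken the PFDM profile to extend over the whole ray. Truncated halos and rotating lenses would need new estimates.

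\appendix

\section{Details for the derivation of (\ref{key})}\label{appA}

On the line in \eqref{key} write $z=\sigma+i\tau$ and $v=e^{-\sigma}$. Then $\tau=\chi/2$, $v^2=\cos\chi$ and $\sin^2\chi=1-v^4$. From $v^2=\cos2\tau\le(1-\tau^2)^2$ and $\sigma^2\le e^\sigma+e^{-\sigma}-2$ we get
\begin{equation}
\tau^2\le1-v\le\sigma,\qquad |z|^2\le e^\sigma-1,\qquad |ze^{-z}|^2\le v(1-v)\le\tfrac14 . \label{basic}
\end{equation}
We show that the first entry of \eqref{key} bounds $|h|^2$ for $\sigma\le1/3$, and the second for $\sigma\ge1/3$.

\subsection{The range $\sigma\le1/3$}

By \eqref{normal},
\begin{equation}
|e^zh|^2=a^2-2ak\sigma+k^2|z|^2-2a\tilde q\,{\rm Re}\,J+2k\tilde q\,|z|^2\,{\rm Re}(J/z)+\tilde q^2|J|^2 .
\end{equation}
In this range \eqref{basic} gives $|z|^2\le\sigma+\frac35\sigma^2\le\frac65\sigma$. Using $1-\cos\tau\le\sigma/2$, and the representations
$J=z\int_0^1(1-e^{-tz})dt=z^2\int_0^1(1-t)e^{-tz}dt$, we find
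\begin{align}
-2\,{\rm Re}\,J&\le\sigma e^{-\sigma}-2(e^{-\sigma}-1+\sigma)\le\sigma-2\sigma^2+\tfrac56\sigma^3\le\sigma-\tfrac53\sigma^2,\\
0\le{\rm Re}(J/z)&\le\tfrac12\sigma+\tfrac16\tau^2\le\tfrac23\sigma,\\
|J|&\le\tfrac12|z|^2\le\tfrac35\sigma .
\end{align}
Therefore
\begin{equation}
|e^zh|^2\le a^2+\sigma(k^2-2ak+a\tilde q)+\sigma^2\left(P-\tfrac53a\tilde q\right),\qquad
P=\tfrac35k^2+\tfrac85\max(k,0)\,\tilde q+\tfrac9{25}\tilde q^2 . \label{upper}
\end{equation}
On the other hand,
\begin{equation}
e^{2\sigma}\left[a^2+(1-a)^2\sin^2\chi\right]=a^2e^{2\sigma}+2(1-a)^2\sinh2\sigma
\ge a^2+\sigma\left[2a^2+4(1-a)^2\right]+2a^2\sigma^2 . \label{lower}
\end{equation}
Subtract the upper bound \eqref{upper} from the lower bound \eqref{lower}. The linear term is $a\nu\sigma\ge3a\nu\sigma^2$, so it suffices to prove
\begin{equation}
P\le a\left(3\nu+2a+\tfrac53\tilde q\right).
\end{equation}
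If $k<0$, then $a>2/3$, $|k|\le1/2$ and $\tilde q\le2/3$. Hence $P\le0.31<1\le3a\nu$. If $k\ge0$, then $0\le\tilde\lambda=k+\tilde q\le6a$, and
\begin{equation}
P=\tfrac23\tilde\lambda^2-\tfrac1{15}(k-2\tilde q)^2-\tfrac1{25}\tilde q^2\le4a\tilde\lambda .
\end{equation}
It remains to note that $3\nu+2a+\frac53\tilde q-4\tilde\lambda=16-13a-\frac{16}3\tilde q$. At the vertices of $\mathcal T$ this equals $\frac{118}9$, $\frac{31}6$ and $\frac{64}{39}$, so it is positive on $\mathcal T$.

\subsection{The range $\sigma\ge1/3$}

We bound the three terms of \eqref{normal} by multiples of $|\sin\chi|$. First,
\begin{equation}
\frac{|e^{-z}|^2}{\sin^2\chi}=\frac1{2\sinh2\sigma}<0.7,\qquad
\frac{|ze^{-z}|^2}{\sin^2\chi}\le\frac1{v^{-1}+1+v+v^2}\le\frac1{3/4+2\sqrt2}<0.28 ,
\end{equation}
where we used $v^2\ge v-1/4$ and $v^{-1}+2v\ge2\sqrt2$.

Next, $e^zJ=1-e^z+ze^z$ vanishes at $z=0$, and its derivative with respect to $e^{2z}=1+i\tan\chi$ is $ze^{-z}/2$. Integrating along the line and using \eqref{basic} gives $|e^zJ|\le\frac14|\tan\chi|$, that is,
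\begin{equation}
|e^{-z}J|\le\tfrac14|\sin\chi| .
\end{equation}
For $k\ge0$ we also have $|a-kz|^2\le a^2+k^2|z|^2$. Consequently
\begin{equation}
\frac{|h|}{|\sin\chi|}\le
\begin{cases}
\sqrt{0.7a^2+0.28k^2}+\tilde q/4, & k\ge0,\\[2pt]
\sqrt{0.7}\,a-\sqrt{0.28}\,k+\tilde q/4, & k<0 .
\end{cases}
\end{equation}
Each expression is convex in $(a,\tilde q)$ on all of $\mathcal T$, so its maximum is at a vertex. At the vertices, in the order of \eqref{triangle}, the first is below $0.73$, $0.75$ and $0.956$. The second is below $0$, $0.962$ and $0.36$. All these numbers are less than $\sqrt{13/14}>0.963$, which completes the proof of \eqref{key}.

\section{Comparison with the known low-order results}\label{appB}

Let the turning point lie between the source and the receiver, and put $s_i=\sin\Psi_i$ and $c_i=|\cos\Psi_i|$. With sums over $i=S,R$,
\begin{equation}
I(1)=\sum c_i,\qquad I'(1)=\sum\left[\ln(1+c_i)+(c_i-1)\ln s_i-c_i\right],\qquad I(2)=\frac12\sum(\arccos s_i+s_ic_i).
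\end{equation}
Eq.~\eqref{alphan} gives
\begin{equation}
\hat\alpha_1=\frac{\left[2m(b)+\lambda/2\right]I(1)+\lambda I'(1)}b-\frac{3q}{2b^2}I(2),
\end{equation}
and the $M^2$ part of $\hat\alpha_2$ is $15M^2I(2)/(2b^2)$. Now adopt the thin ordering, with $x_i=b/r_i<1$ fixed. The terms linear in $M$, $\lambda$ and $q$ follow by setting $s_i=x_i$. Since $c_i=\sqrt{1-x_i^2}+Mx_i^3/(b\sqrt{1-x_i^2})+\cdots$, the total $M^2$ term is
\begin{equation}
\frac{M^2}{4b^2}\sum\left[15\arccos x_i+\frac{x_i(15-7x_i^2)}{\sqrt{1-x_i^2}}\right].
\end{equation}
Together these terms reproduce the finite-distance angle of \cite{Gao}.

With $\ell=\ln(2b/|\lambda|)$, Eq.~\eqref{A2} expands to
\begin{equation}
\frac{A_2}\pi=\frac{15}4M^2-\frac34q+M\lambda\left(\frac{31}8-\frac{15}4\ell\right)
+\lambda^2\left(\frac{15}{16}\ell^2-\frac{31}{16}\ell+\frac{5\pi^2}{64}+\frac5{32}\right).
\end{equation}
This is the light-ray case of Eq.~(5.28) of \cite{HSC}. At $\lambda=0$, Eq.~\eqref{A3} gives the Reissner-Nordstr\"om coefficient $\frac{128}3M^3-16Mq$.

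Finally, in the thin ordering \eqref{b1} and \eqref{y1} give
\begin{equation}
b_1e^{y_E}=\sqrt{4MD}-\frac\lambda4\sqrt{\frac DM}\left(1+\ln\frac{MD}{\lambda^2}\right)+\frac{3\pi(5M^2-q)}{32M}+\cdots .
\end{equation}
To this order $r_R=D_L$ and $D=D_LD_{LS}/D_S$ in the notation of \cite{Gao}. Division by $D_L$ gives the Einstein angle obtained there.

\end{document}
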